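\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem*{thm}{Theorem 1}
\newtheorem*{prop}{Proposition 2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ve}{\varepsilon}
\parskip=\medskipamount

\begin{document}

\title[Bounded partial quotients in quadratic fields]{An elementary proof of Bourgain's theorem on quadratic irrationals with bounded partial quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourgain showed that for almost all $D$ with a small fundamental Pell solution, $\Q(\sqrt D)$ contains an irrational whose partial quotients are bounded by an absolute constant. We give a short, self-contained proof, with the bound $41$ and in the range $\ve_D<x^{3/5}$, $D<x$. It uses a large sieve inequality and no spectral theory or expansion.
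\end{abstract}
\maketitle

\section{Introduction}

McMullen \cite{Mc} asked whether all real quadratic fields contain irrationals with uniformly bounded partial quotients. We give a simple proof of Bourgain's theorem \cite{B} on this question, in the following form. As usual, $\ve_D$ is the fundamental solution of $t^2-Du^2=1$.

\begin{thm}
Uniformly for $0<\alpha\le\frac1{10}$, as $x\to\infty$, at least
\[
\Big(\frac{4\alpha^2}{\pi^2}-o(1)\Big)\sqrt x\,(\log x)^2
\]
positive non-square integers $D<x$ have the following two properties: $\ve_D<x^{\frac12+\alpha}$, and $\Q(\sqrt D)$ contains a periodic continued fraction with partial quotients at most $41$.
\end{thm}

In \cite{B} the range is $\alpha_0<\alpha<\frac1{200}$, with $\alpha_0>0$ fixed, and the partial quotients are bounded by a sufficiently large $A\ge51$.

\noindent{\bf Remark 1.}
The main term is that of Hooley's asymptotic formula for the number of $D\le x$ with $\ve_D\le D^{\frac12+\alpha}$ (see \cite{H}, \cite{F}). All we need from this circle of ideas concerns the number $\rho(u)$ of square roots of $1$ modulo $u^2$. With $\tau$ the divisor function, $\rho(u)\le2\tau(u)$ and
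\begin{equation}\label{rho}
\sum_{u\le X}\frac{\rho(u)}u=\frac4{\pi^2}(\log X)^2+O(\log 2X)\qquad(X\ge1).
\end{equation}
Indeed $\rho$ is multiplicative, with $\rho(p^j)=2$ except that $\rho(2^j)=4$ for $j\ge2$. So $\sum\rho(u)u^{-s}$ is $\zeta(s)^2$ times a Dirichlet series which converges absolutely for $s>\frac12$ and equals $8/\pi^2$ at $s=1$.

\noindent{\bf Remark 2.}
Put $P_a=\left(\begin{smallmatrix}a&1\\1&0\end{smallmatrix}\right)$ and $e_1=\binom10$. Let $\cD$ be the set of upper left entries of the products $P_{a_1}\cdots P_{a_n}$ with all $a_i\le40$, that is, the set of denominators of the fractions $[0;a_1,\dots,a_n]$. The link with quadratic fields is due to Mercat \cite{M}:

{\sl If $t\in\cD$ is large, then $\Q(\sqrt{t^2-1})$ contains a periodic continued fraction with partial quotients at most $41$.}

We recall why. Let $t$ be the upper left entry of $\gamma=P_{a_1}\cdots P_{a_n}$. Absorbing a letter $1$ at either end into its neighbour does not change $t$, so we may assume $a_1,a_n\ge2$ and $a_i\le41$. Put $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $F=2e_1e_1^T+J$. Then
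\[
FP_a=P_1P_1P_{a-1},\qquad P_aF^T=P_{a-1}P_1P_1.
\]
Take $F'=F$ if $\det\gamma=1$ and $F'=F^T$ otherwise. Then $F\gamma F'\gamma^T$ is a product of matrices $P_a$ with $1\le a\le41$, and has determinant $1$. Since $\gamma F'\gamma^T=2ww^T+J$ with $w=\gamma e_1$, its trace is $4t^2-2$. The continued fraction with the corresponding period is a fixed point of this matrix, and $(4t^2-2)^2-4=16t^2(t^2-1)$. This gives the claim.

As in \cite{B}, it remains to show that few solutions of Pell equations have $t\notin\cD$. The next section is devoted to the following estimate.

\begin{prop}
As $N\to\infty$, uniformly for $1\le U\le N^{2/11}$,
\[
\#\big\{(t,u):\ N\le t<2N,\ U\le u<2U,\ u^2\mid t^2-1,\ t\notin\cD\big\}=o\Big(\frac NU\log2U\Big).
\]
\end{prop}

To deduce the Theorem, consider the pairs $(t,u)$ with
\begin{equation}\label{pairs}
1\le u\le\tfrac12x^\alpha,\qquad 2ux^{9/20}<t\le u\sqrt x,\qquad u^2\mid t^2-1.
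\end{equation}
By \eqref{rho}, their number is
\[
\sum_{u\le x^\alpha/2}\rho(u)\Big(\frac{\sqrt x-2x^{9/20}}u+O(1)\Big)=\frac{4\alpha^2}{\pi^2}\sqrt x(\log x)^2+O(\sqrt x\log x).
\]
Each pair gives a non-square $D=(t^2-1)/u^2$ with $x^{9/10}<D<x$, and
\[
t+u\sqrt D<2t\le x^{\frac12+\alpha}<D<\ve_D^2.
\]
Hence $t+u\sqrt D=\ve_D$, and different pairs give different $D$.

Cover \eqref{pairs} by dyadic boxes with $U\le x^{1/10}$ and $Ux^{9/20}<N<2U\sqrt x$. These satisfy $U\le N^{2/11}$. Summing the Proposition over $N$ and then over $U$, only $o(\sqrt x(\log x)^2)$ pairs have $t\notin\cD$. Remark 2 applies to all other pairs, and Theorem 1 follows.

\noindent{\bf Remark 3.}
The proof in \cite{B} rests on the work of Bourgain and Kontorovich \cite{BK} on Zaremba's conjecture. It imports their multilinear ensemble, their minor arc estimates, and their major arc analysis, which depends on the spectral theory of \cite{BGS}. Recent preprints of Shkredov \cite{S} and Zhang \cite{Z} announce Zaremba's conjecture itself, with a large constant, by means of growth in $SL_2(\Z/q\Z)$. By \cite{M}, this would cover every real quadratic field. We use none of these results. For $U=1$ the Proposition also reproves that Zaremba's conjecture holds for a set of density one, though without the rate obtained in \cite{BK}.

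Several ideas are borrowed. Cutting a word in two to obtain a bilinear form, and inserting well distributed words in the middle, both come from \cite{BK}. Elementary mean square estimates for such forms were developed by Frolenkov and Kan \cite{FK}, who obtained positive density; Huang \cite{Hu} reached density one by combining them with \cite{BGS}. Lemma \ref{AP} is a shortened form of the averaging over $u$ in \cite{B}.

The simplification has two sources. First, we count products whose first factor is an arbitrary word, so no ensemble has to be constructed, and one inequality handles all frequencies. Second, the resulting bound does not deteriorate when a fixed word is inserted. It is therefore enough to have equidistribution to a \emph{fixed} modulus, and this can be arranged by hand. No singular series is evaluated.

\section{Proof of the Proposition}

Implied constants are absolute unless a subscript indicates otherwise. For vectors and matrices, $|\cdot|$ is the largest absolute value of an entry, and $\|\cdot\|$ is the distance to $\Z$ or $\Z^2$.

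A \emph{word} is a finite, possibly empty, sequence in $\{1,\dots,40\}$. We use the same letter for a word and for its matrix $\gamma=P_{a_1}\cdots P_{a_n}$, and recall some standard facts. The upper left entry of $\gamma$ is $|\gamma|$, transposition reverses the word, and
\[
|\gamma||\gamma'|\le|\gamma\gamma'|\le2|\gamma||\gamma'|.
\]
Adding a letter at either end multiplies $|\gamma|$ by at most $41$. The vector $\gamma e_1$ is primitive, has slope $[0;a_1,\dots,a_n]\in[0,1]$, and comes from at most two words. The slopes of all $\gamma\gamma'e_1$ lie in the cylinder interval $I_\gamma$. Its length is $\ell(\gamma)=|\gamma|^{-2}(1+y)^{-1}$, where $y\in[0,1]$ is the slope of $\gamma^Te_1$.

For $X\ge1$, let $\cS(X)$ be the set of words with $|\gamma|\ge X$ all of whose proper prefixes have norm less than $X$. Such words have $|\gamma|\le41X$, and their intervals have disjoint interiors. Every word of norm at least $X$ has exactly one prefix in $\cS(X)$. The first lemma is classical (Hensley \cite{He}, Jarn\'\i k \cite{J}); we include a proof.

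\begin{lemma}\label{count}
There is $\delta\ge\frac{19}{20}$ such that, for $X\ge1$,
\[
\#\cS(X)\asymp X^{2\delta},\qquad\#\{\gamma:|\gamma|\le X\}\ll X^{2\delta}.
\]
\end{lemma}

\begin{proof}
The words of norm less than $X$ are the inner vertices of a finite $40$-ary tree with leaves $\cS(X)$, so there are fewer than $\#\cS(X)$ of them. The words in $\cS(X)\cS(X')$ are distinct and have norm between $XX'$ and $O(XX')$. Each element of $\cS(XX')$ is a prefix of one of them. Hence
\[
\#\cS(XX')\le\#\cS(X)\,\#\cS(X')\le\#\cS(CXX')\ll\#\cS(XX'),
\]
where the last step uses the first. Thus $\log\#\cS(e^s)$ is monotone and additive up to $O(1)$. By Fekete's lemma it equals $2\delta s+O(1)$ for some $\delta$.

The ratios $p_a=\ell(\gamma P_a)/\ell(\gamma)=\frac{1+y}{(a+y)(a+1+y)}$, $a\le40$, are at most $\frac1{2+y}$ and have sum $\frac{40}{41+y}$. As $\log(2+y)\ge\frac{1+y}2$ on $[0,1]$,
\[
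\sum_{a\le40}p_a^{19/20}\ge(2+y)^{1/20}\frac{40}{41+y}\ge1.
\]
Descending the tree gives $\sum_{\gamma\in\cS(X)}\ell(\gamma)^{19/20}\ge1$, so $\#\cS(X)\ge X^{19/10}$.
\end{proof}

Let $L$ be a power of $2$ with $L\asymp N^{3/10}$, and put $Y=\sqrt L/41$. Fix a smooth $\chi\ge0$, supported in $[\frac12,4]$ and equal to $1$ on $[1,3]$. For a word $h$ define
\[
r_h(n)=N\Big(\frac{|h|}N\Big)^{2\delta}\chi\Big(\frac nN\Big)\,\#\big\{(\gamma,\gamma'):\ \gamma\text{ any word},\ \gamma'\in\cS(Y),\ |\gamma h\gamma'|=n\big\}.
\]
This function vanishes outside $\cD$. We shall average it over suitable $h$, and show that the result is close to its own mean over short progressions, while that mean is bounded below.

Write $e(\theta)=e^{2\pi i\theta}$ and $\hat f(\theta)=\sum_nf(n)e(n\theta)$. Put
\[
\fM(R)=\{\theta\in\T:\ \|q\theta\|\le R/N\text{ for some integer }1\le q\le R\}.
\]
The circle is partitioned by the sets $\fm_R=\fM(R)\setminus\fM(R/2)$, $R=1,2,4,\dots,L$, and $\fm_\infty=\T\setminus\fM(L)$. Our only tool for exponential sums is the large sieve, in the following form.

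\begin{lemma}\label{sieve}
Let $Z\ge1$, and let $\mathcal Z,\mathcal W$ be finite lists of vectors in $\Z^2$ with $|z|\ll Z$ and $|w|\ll N/Z$, each $z$ occurring at most twice. Suppose that $\fm\subset\T$ satisfies
\begin{equation}\label{overlap}
\sum_{w\in\mathcal W}\operatorname{meas}\{\theta\in\fm:\|\theta w-\xi\|\le1/Z\}\le\frac MN\qquad\text{for all }\xi\in\T^2.
\end{equation}
Then
\[
\int_{\fm}\Big|\sum_{z\in\mathcal Z}\sum_{w\in\mathcal W}\chi\Big(\frac{z\cdot w}N\Big)e(\theta\,z\cdot w)\Big|^2d\theta\ll\frac{Z^2M}N\,\#\mathcal Z\,\#\mathcal W.
\]
\end{lemma}

\begin{proof}
Fix $\phi\in C_c^\infty(\mathbb R^2)$ with $\phi(z/Z)=1$ on $\mathcal Z$, and put
\[
S(\xi)=\sum_{z\in\mathcal Z}e(z\cdot\xi),\qquad\Phi_w(\xi)=\sum_{z\in\Z^2}\phi\Big(\frac zZ\Big)\chi\Big(\frac{z\cdot w}N\Big)e(z\cdot\xi).
\]
The double sum equals $\sum_w(S*\Phi_w)(\theta w)$. Since $Z|w|\ll N$, Poisson summation gives $|\Phi_w(\xi)|\ll\Phi(\xi):=Z^2(1+Z\|\xi\|)^{-3}$, and $\int\Phi\ll1$. By Cauchy--Schwarz, the integral to be estimated is
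\[
\ll\#\mathcal W\int_{\T^2}|S(\xi)|^2\sum_w\int_{\fm}\Phi(\theta w-\xi)\,d\theta\,d\xi.
\]
Covering $\T^2$ by squares of side $1/Z$ and using \eqref{overlap}, the sum over $w$ is $O(Z^2M/N)$. Finally $\int|S|^2\le2\#\mathcal Z$.
\end{proof}

In the next lemma it is essential that the first implied constant does not depend on $h$.

\begin{lemma}\label{L2}
If $N$ is large in terms of $h$, then
\[
\int_{\fm_R}|\hat r_h|^2\ll NR^{-3/4}\quad(R\le L),\qquad\int_{\fm_\infty}|\hat r_h|^2\ll_hN^{4/5}.
\]
\end{lemma}

\begin{proof}
In each case we cut $\gamma h\gamma'$ in two, so that its norm becomes $z\cdot w$. To check \eqref{overlap}, fix one pair $(w',\theta')$ counted there. Any other pair $(w,\theta)$ then satisfies
\begin{equation}\label{near}
\|\theta w-\theta'w'\|\le2/Z.
\end{equation}
Write $\Delta=\det(w,w')$.

\emph{The set $\fm_\infty$.} Take $Z=N/Y$, $z=(\gamma h)^Te_1$ with $|\gamma h|\le4Z$, and $w=\gamma'e_1$, so that $Y\le|w|\le\sqrt L$. Then $|\Delta|\le L$. Taking the determinant with $w'$ in \eqref{near} gives $\|\theta\Delta\|\le4\sqrt L/Z\le L/N$. Since $\theta\notin\fM(L)$, we must have $\Delta=0$, that is, $w=w'$.

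As $w$ is primitive, some integer vector $v$ with $|v|\le|w|$ has $v\cdot w=1$. So \eqref{near} gives $\|\theta-\theta'\|\ll Y/Z$. Since $Y^2/Z\to0$, this implies $\|\theta-\theta'\|\,|w|=\|(\theta-\theta')w\|\le2/Z$, and hence $\|\theta-\theta'\|\le2/N$. Thus we may take $M\ll1$, and Lemmas \ref{count} and \ref{sieve} give
\[
\int_{\fm_\infty}|\hat r_h|^2\ll_hN^{2-4\delta}\,\frac{Z^2}N\,(ZY)^{2\delta}=N^{3-2\delta}Y^{-2}\ll N^{4/5}.
\]

\emph{The sets $\fm_R$.} Take $Z=20R^2\ll N^{3/5}$. Every $\gamma$ contributing to $r_h$ has $|\gamma|\gg_hN/Y$, so it factors uniquely as $\gamma_1\gamma_2$ with $\gamma_1\in\cS(Z)$. Put $z=\gamma_1^Te_1$ and $w=\gamma_2h\gamma'e_1$. By the support of $\chi$, we need only list those $(\gamma_2,\gamma')$ with $\frac N{164Z}\le|w|\le\frac{4N}Z$. For these,
\[
|\gamma_2|\asymp X:=\frac N{ZY|h|}\gg_hN^{1/4}.
\]

Write $\theta=a/q+\beta$ with $(a,q)=1$, $q\le R$, $|\beta|\le R/(qN)$, and likewise $\theta'=a'/q'+\beta'$. Put $K=\max(1,N|\beta'|)\le R$. Since $\theta'\notin\fM(R/2)$, we have $q'K>R/2$. Now
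\[
|\beta w|+|\beta'w'|+\frac2Z\le\frac{10R^2}{qq'Z}=\frac1{2qq'},
\]
so \eqref{near} splits into the two conditions
\begin{equation}\label{split}
\frac aq\,w\equiv\frac{a'}{q'}\,w'\pmod{\Z^2},\qquad|\beta w-\beta'w'|\le\frac2Z.
\end{equation}
Given $w$, the first determines $a/q$ modulo $1$, because $w$ is primitive, and the second confines $\beta$ to an interval of length $O(1/N)$. It remains to count the possible $w$. Taking determinants with $w$ in \eqref{split} gives $q'\mid\Delta$ and $|\beta'\Delta|\le4|w|/Z$. In other words,
\begin{enumerate}
\item[(i)] the slope of $w$ is within $O(1/K)$ of that of $w'$;
\item[(ii)] $w$ is a multiple of $w'$ modulo $q'$.
\end{enumerate}

For large $N$ we have $|\gamma_2|\ge\sqrt K$, so $\gamma_2$ has a prefix in $\cS(\sqrt K)$. The intervals of such prefixes have length $\asymp1/K$, so (i) leaves $O(1)$ choices for it. By Lemma \ref{count} there are $O(X^{2\delta}K^{-\delta})$ choices for $\gamma_2$.

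Given $\gamma_2$, we claim that (ii) leaves $O(Y^{2\delta}q'^{-\delta})$ choices for $\gamma'$. We may assume $q'>1$. Write $\gamma'=\sigma\kappa$, where $\kappa$ is the longest suffix with $|\kappa|<\sqrt{q'}$. Then $|\sigma|\ll Y/\sqrt{q'}$; this also holds for empty $\sigma$, as $q'\le L$. Once $\sigma$ is fixed, any two admissible vectors $\kappa e_1$ have a determinant which is divisible by $q'$ and smaller than $q'$ in absolute value. So they coincide, and the claim follows from Lemma \ref{count}.

Hence we may take $M\ll(XY)^{2\delta}R^{-\delta}$. Since $\#\mathcal Z\ll Z^{2\delta}$, $\#\mathcal W\ll(XY)^{2\delta}$ and $|h|XY=N/Z$, Lemma \ref{sieve} gives
\[
\int_{\fm_R}|\hat r_h|^2\ll N^2\Big(\frac{|h|}N\Big)^{4\delta}\frac{Z^{2+2\delta}}N(XY)^{4\delta}R^{-\delta}\ll NR^{4-5\delta}\le NR^{-3/4}.\qedhere
\]
\end{proof}

We now choose the inserted words. For a fixed integer $Q\ge2$, put $T=\lfloor N/Q^2\rfloor$ and
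\[
\bar f(n)=\frac1T\sum_{0\le j<T}f(n+jQ),\qquad\psi(n)=\prod_{p\mid(n,Q)}\Big(1+\frac1p\Big).
\]

\begin{lemma}\label{local}
There is a finite list of words $h$, depending only on $Q$, such that the average $r$ of the functions $r_h$ satisfies
\[
\bar r(n)\gg1/\psi(n)\qquad(N\le n<2N)
\]
for all large $N$. The implied constant does not depend on $Q$.
\end{lemma}

\begin{proof}
Modulo $Q$ the words form a finite group, of order $\omega$ say. It contains $P_2P_1^{-1}=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and its transpose, hence all of $SL_2(\Z/Q\Z)$. Given $g\in SL_2(\Z/Q\Z)$, pick a word $h_0\equiv g$. Then $P_1^{i\omega}h_0P_2^{j\omega}\equiv g$ for all $i,j\geq0$.

The leading eigenvalues of $P_1,P_2$ are $\lambda_1=\frac{1+\sqrt5}2$ and $\lambda_2=1+\sqrt2$. The corresponding projections $\Pi_1,\Pi_2$ have rank one and positive entries. So, with $\Pi=\Pi_1\Pi_2$ and some $c=c(h_0)>0$,
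\[
P_1^{i\omega}h_0P_2^{j\omega}=c\,\lambda_1^{i\omega}\lambda_2^{j\omega}\,(\Pi+o(1))\qquad(i,j\to\infty).
\]
Since $\log\lambda_1/\log\lambda_2$ is irrational, every large $s$ is of the form $(1+o(1))c\lambda_1^{i\omega}\lambda_2^{j\omega}$ with $i,j\to\infty$. We obtain words
\[
h(g,s)\equiv g\pmod Q,\qquad h(g,s)=s\,(\Pi+o(1))\quad(s\to\infty).
\]
Our list consists of $h(g,s)$ for all $g$ and all integers $s\in[H/C,CH]$. Here $C$ is a large absolute constant and $H$ is large in terms of $Q$. In particular $|h|\asymp H$.

Fix one of the $\asymp(N/H)^{2\delta}$ pairs $\gamma\in\cS(N/(HY))$, $\gamma'\in\cS(Y)$, and put $v=\gamma^Te_1$, $w=\gamma'e_1$. These vectors have non-negative entries, so as $H\to\infty$, uniformly in the pair,
\[
|\gamma\,h(g,s)\,\gamma'|=(1+o(1))\,sb,\qquad b=v\cdot\Pi w\asymp N/H.
\]
A proportion $\gg1/Q$ of the values of $s$ satisfy $\frac N{4Q}\le sb-n\le\frac N{2Q}$. For these, and every $g$, we have $n\le|\gamma h\gamma'|<n+TQ$.

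Moreover $|\gamma h\gamma'|\equiv v\cdot gw\pmod Q$. The vector $v$ is primitive, and as $g$ varies, $gw$ is equidistributed among the primitive vectors modulo $Q$. So the proportion of $g$ with $v\cdot gw\equiv n$ is
\[
\frac1Q\prod_{p\mid(n,Q)}\Big(1-\frac1p\Big)\prod_{p\mid Q}\Big(1-\frac1{p^2}\Big)^{-1}\ge\frac1{Q\psi(n)}.
\]
Summing over the pairs $\gamma,\gamma'$ gives $\sum_{j<T}r(n+jQ)\gg N/(Q^2\psi(n))$, as required.
\end{proof}

Next we pass to the solutions of $t^2\equiv1\pmod{u^2}$. Put
\[
\nu(t)=1_{[N,2N)}(t)\,\#\{U\le u<2U:\ u^2\mid t^2-1\},\qquad\Lambda=\frac NU\log2U.
\]
Since $\rho\le2\tau$, for every $l\ge1$ we have
\begin{equation}\label{mult}
\sum_{u<2U,\ l\mid u}\rho(u)\ll\frac{\tau(l)}l\,U\log2U.
\end{equation}
In particular $\sum\nu\ll\Lambda$. A class $\Omega\pmod{u^2}$ with $\Omega^2\equiv1$ contains no multiple of $d$ unless $(d,u)=1$. So for $d\mid Q$ and large $N$, it contains $O(N/(du^2))$ multiples of $d$ in $[N,2N)$. As $\psi(t)\le\sum_{d\mid(t,Q)}1/d$, we even get
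\begin{equation}\label{psi}
\sum_t\nu(t)\psi(t)\ll\Lambda.
\end{equation}

\begin{lemma}\label{AP}
If $f\in\ell^2(\Z)$ and $\hat f$ is supported in $\fM(R)$, $1\le R\le L$, then
\[
\sum_t\nu(t)|f(t)|\ll\Lambda R^{1/3}N^{-1/2}\|f\|_2.
\]
\end{lemma}

\begin{proof}
Write $f=\sum_{q\le R}f^{(q)}$, where $\widehat{f^{(q)}}$ is supported on the arcs $|\theta-a/q|\le R/(qN)$, $(a,q)=1$. These arcs are disjoint, so the sum is orthogonal. Put $B_d^2=\sum_{d\mid q}\|f^{(q)}\|_2^2$.

Fix $m=u^2$ and $d\mid m$, and let $G$ be the sum of the $f^{(q)}$ with $(q,m)=d$. Then $\|G\|_2\le B_d$. The Fourier transform of $|G|^2$ vanishes at $j/m$ unless
\[
\Big\|\frac aq-\frac{a'}{q'}-\frac jm\Big\|\le\frac{2R^2}{qq'N}
\]
for some $a/q$, $a'/q'$ with $(q,m)=(q',m)=d$. Since $R^2m\ll N^{3/5+4/11}=o(N)$, the right side is less than $1/(qq'm)$, so the left side is zero. The denominator of $j/m$ then divides $([q,q'],m)=d$. Thus at most $d$ values of $j$ modulo $m$ occur. For any class $\Omega$, Fourier inversion modulo $m$ and Cauchy--Schwarz give
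\[
\sum_{t\equiv\Omega\,(m)}|G(t)|^2\le\frac dm\,B_d^2,\qquad\sum_{\substack{N\le t<2N\\t\equiv\Omega\,(m)}}|G(t)|\ll\frac{\sqrt{Nd}}{U^2}\,B_d.
\]

Now write $d=d_1d_2^2$ with $d_1$ squarefree, so that $d\mid u^2$ means $d_1d_2\mid u$. Summing over $\Omega$, $u$ and $d$ by \eqref{mult},
\[
\sum_t\nu(t)|f(t)|\ll\frac\Lambda{\sqrt N}\sum_{d\le R}\frac{\tau(d)}{\sqrt{d_1}}\,B_d.
\]
We have $\sum_{d\le R}1/d_1\ll\sqrt R$ and $\sum_dB_d^2=\sum_q\tau(q)\|f^{(q)}\|_2^2$. By Cauchy--Schwarz and the divisor bound, the last sum over $d$ is $O_\ve(R^{1/4+\ve}\|f\|_2)$.
\end{proof}

We can now finish. Fix $k\ge2$, let $Q=k!$, take $r$ from Lemma \ref{local}, and let $N$ be large in terms of $k$. By the triangle inequality, the bounds of Lemma \ref{L2} hold for $r$. Put $f=r-\bar r$, so that
\[
\hat f(\theta)=\hat r(\theta)\Big(1-\frac1T\sum_{0\le j<T}e(-jQ\theta)\Big).
\]
The last factor is at most $2$ in absolute value. On $\fM(k)$ it is $O(T\|Q\theta\|)=O(k/k!)$.

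Split $f=f_\infty+\sum_{R\le L}f_R$ according to the sets $\fm_\infty$ and $\fm_R$. By Lemmas \ref{L2} and \ref{AP}, $\sum\nu|f_R|\ll\Lambda R^{-1/24}$, with an extra factor $k/k!$ when $R\le k$. For $f_\infty$ we use the divisor bound $\nu\ll_\ve N^\ve$ and $\Lambda\gg N^{9/11}$:
\[
\sum\nu|f_\infty|\le\|\nu\|_2\|f_\infty\|_2\ll_{k,\ve}\Lambda^{1/2}N^{2/5+\ve}\ll\Lambda N^{-1/110+\ve}.
\]
Summing over the dyadic values of $R$, we obtain for large $N$
\begin{equation}\label{final}
\sum_t\nu(t)|f(t)|\ll\Lambda k^{-1/24}.
\end{equation}

If $t\in[N,2N)$ is not in $\cD$, then $r(t)=0$, and Lemma \ref{local} gives $\psi(t)|f(t)|\gg1$. By \eqref{psi}, \eqref{final} and Cauchy--Schwarz,
\[
\sum_{t\notin\cD}\nu(t)\ll\sum_t\nu(t)\sqrt{\psi(t)|f(t)|}\ll\Lambda k^{-1/48}.
\]
The implied constant is absolute and $k$ is arbitrary, so Proposition 2 follows.\qed

\end{document}
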